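\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Rb}{{\mathcal R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\begin{center}
{\bf\Large Collapsed Collars and Symplectic Foliations}
\vspace{10pt}\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Mitsumatsu's theorem on leafwise symplectic
foliations adapted to convex symplectic open books of dimension five.
The leafwise symplectic form is a sum of two degenerate forms.
One is pulled back from the page by a map which collapses a tube onto
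the binding, and the other from a solid torus containing a Reeb
component. Once the page form has been slightly perturbed, the sum is
non-degenerate for reasons of dimension. No modification of the ends,
no gluing along the compact leaf and no estimate is needed.
\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

In \cite{Mi1} Mitsumatsu found a leafwise symplectic structure on
Lawson's foliation of $S^5$ \cite{L}. In \cite[Theorem 3.1]{Mi2} he
gave a sufficient condition for a convex symplectic open book of a
closed 5-manifold to carry such a foliation, and applied it to simple
elliptic and cusp singularities. The purpose of this article is to give
a simpler proof of that theorem, with the same hypotheses and the same
conclusion (Theorem \ref{thm:main}).

\begin{df}
A 2-form on a foliated manifold is {\it leafwise closed} if its
restriction to every leaf is closed, and {\it leafwise symplectic} if
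these restrictions are also non-degenerate.
\end{df}

The difficulty is that the pages are convex at the boundary, whereas in
the foliation they have to spiral onto a compact symplectic leaf.
Three general methods are known.

\begin{itemize}
\item Mitsumatsu \cite{Mi1,Mi2} deforms the convex end into a
cylindrical one. This involves two profile functions and creates
negative terms in the volume form, which are dominated by an estimate.
The result is then matched along the compact leaf with a form
constructed separately around the binding.

\item Symplectic turbulization \cite{OT,To}, for which see
\cite[\S\S2.2--2.3]{GT}, starts from a page whose boundary is of
cosymplectic type, possibly after a perturbation. It rests on a collar
normal form given by Moser's method, a turbulization theorem applied to
each half of the open book, and a smoothness criterion for gluing the
halves.

\item Mori \cite[Theorem 2.6]{Mo} obtains the foliation as a limit of
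contact structures, for open books with exact pages. His proof is the
closest to ours, since it also defines the 2-form on the whole manifold
at once. He puts an ambient contact form into normal form near the
binding and perturbs its differential by terms tied to the profile of
the foliation. Non-degeneracy is checked by expanding the top power and
following the signs of the profile functions and their derivatives.
\end{itemize}

For the Milnor open books of $S^5$ there is also the proof by Kasuya,
Kodama, Mitsumatsu and Mori \cite{KKMM}. Following a suggestion of
Presas, they construct a foliated Lefschetz fibration over the Reeb
foliation of $S^3$.

Our idea is to let the form of the pages degenerate before the pages
begin to spiral. This costs nothing: it is enough to parametrize the
collar of the page by a flat function. The form then extends to a form
$\mu$ which, on a closed tube $V$ containing all the spiralling, is
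pulled back from the 3-dimensional binding. So $\mu^2$ vanishes on $V$,
and it is a leafwise volume form elsewhere. The missing directions are
supplied by the pull-back $\eta$ of a leafwise area form from a solid
torus. An area form stays closed when it is multiplied by a cut-off
function $h$, and in
$$
(\mu+h\eta)^2=\mu^2+2h\,\mu\wedge\eta
$$
the two terms are non-negative on the leaves and have no common zero.
The argument never looks at the compact leaf or at the shape of the
spiral.

The preparation of the pages is not new. The choice of the boundary is
as in \cite{Mi2}. Making a homologically essential Lagrangian surface
symplectic by a small perturbation is a device of Gompf \cite{Go}, and
the same perturbation occurs in \cite{Mi1,Mi2,Mo} and
\cite[Lemma 2.14]{GT}. Its interpolation along the monodromy is taken
from \cite{Mo}. Adding a form from the base to a fiberwise symplectic
form goes back to Thurston \cite{Th}, and is done inside the Reeb
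component in \cite{Mi1,Mi2}. What we add is the collapse, together with
the remark that after it the form from the base can be cut off
arbitrarily and needs no large coefficient.

Sections \ref{sec:ob} and \ref{sec:fol} fix the models of the open book
and of the foliation. The theorem is proved in Section \ref{sec:main},
without using any result of the papers above. In Section
\ref{sec:other} the same argument gives the cylindrical ends of
\cite{Mi2}.

\section{Open books and symplectic structures on pages}\label{sec:ob}

Let $F$ be a compact manifold with boundary $N$, and $\varphi$ a
diffeomorphism of $F$ equal to the identity near $N$. Its mapping torus
is
$$
F_\varphi=F\times[0,2\pi]\,/\,(y,2\pi)\sim(\varphi(y),0),
$$
and $\theta$ denotes the second coordinate. Choose a collar
$N\times[0,1]\subset F$ of $N=N\times\{0\}$ on which $\varphi$ is the
identity, and put
$$
s(r)=0\quad(r\le2),\qquad s(r)=e^{-1/(r-2)}\quad(r>2).
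$$
This smooth function maps $(2,\infty)$ diffeomorphically onto $(0,1)$.
The open book with page $F$, monodromy $\varphi$ and binding $N$ is
$$
M=(N\times\C)\cup\Int F_\varphi,\qquad
(n,re^{i\theta})\sim((n,s(r)),\theta)\quad\text{for } r>2 .
$$
This is the usual open book, whichever collar is chosen. Indeed,
$\{r=3\}$ cuts $M$ into $N\times D^2$ and the mapping torus of $F$ minus
a collar, attached by the identity of $N\times S^1$.

The advantage of this description is that the {\it collapsing map}
$$
q:N\times\C\to F,\qquad q(n,w)=(n,s(|w|))
$$
is smooth. On $\{r>2\}$ it is the projection which forgets $\theta$,
and it sends the closed tube
$$
V=N\times\{r\le2\}=M\setminus\Int F_\varphi
$$
into $N$.

\begin{df}[{\cite[Definition 1.4]{Mi2}}]\label{df:convex}
The open book is {\it convex symplectic} if $F$ is given a
$\varphi$-invariant symplectic form $\omega$, not necessarily exact,
with convex boundary of contact type. Thus a neighborhood of the
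boundary has the form $((1-\delta,1]\times N,\ d(t\alpha_0))$ for a
contact form $\alpha_0$ on $N$. We write $\xi_N=\ker\alpha_0$.
\end{df}

\section{Foliations adapted to open books}\label{sec:fol}

We recall Lawson's construction \cite{L}. Let $(x,re^{i\theta})$ be the
coordinates of the open solid torus $S^1\times\C$. Take a smooth
function $\psi(r)\in[0,1]$ which equals $1$ for $|r-1|\ge1/2$, vanishes
only at $r=1$, and is flat there. The 1-form
$$
\gamma=\begin{cases}
\psi\,dx+(1-\psi)\,dr & (r\le1),\\
\psi\,d\theta+(1-\psi)\,dr & (r\ge1)
\end{cases}
$$
is smooth and nowhere zero, and $\gamma\wedge d\gamma=0$. It defines a
foliation $\Rb$ of $S^1\times\C$ by surfaces, in which $\{r\le1\}$ is a
Reeb component.

Now suppose that the binding has a fibration $p:N\to S^1$, with fibers
$\Sigma_x$. Then
$$
\pi=p\times\mathrm{id}:N\times\C\to S^1\times\C
$$
is a fibration too. On $\{r>2\}$ the foliation $\pi^*\Rb$ is given by
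$d\theta=0$, so the pages of $\Int F_\varphi$ extend it to a foliation
$\F$ of $M$. This is the adapted foliation, or foliation of {\it Lawson
type}. The pages spiral onto the compact leaf $N\times\{r=1\}$ from
outside, and inside it we have the pull-back of the Reeb component.

Of the integrable form $\gamma$ we shall use only that it is nowhere
zero and equals $d\theta$ on $\{r>2\}$.

\section{Leafwise symplectic forms on Lawson type foliations}
\label{sec:main}

\begin{thm}[{Mitsumatsu \cite[Theorem 3.1]{Mi2}}]\label{thm:main}
Consider a convex symplectic open book of a closed oriented 5-manifold
$M$, with page $F$ and binding $N$, which has the following properties.
\begin{itemize}
\item[(1)] There is a fibration $p:N\to S^1$. We denote by $\sigma$ a
closed 2-form on $N$ which is an area form on every fiber.
\item[(2)] Some contact form $\alpha$ for $\xi_N$ has its Reeb vector
field tangent to the fibers of $p$.
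\item[(3)] The class $[\sigma]$ lies in the image of
$H^2(F;\R)\to H^2(N;\R)$.
\end{itemize}
Then the open book carries a foliation of Lawson type with a leafwise
symplectic form.
\end{thm}

\begin{rem}\label{rem:homology}
In \cite{Mi2} condition (3) is also phrased as the non-vanishing of the
fiber $\Sigma$ in $H_2(F;\R)$. (If $\Sigma$ is disconnected, this refers
to each component.) It follows from (3) by integrating $\sigma$.
Conversely it gives (3) for a suitable $\sigma$, by the following
argument of Thurston \cite{Th}.

Take a closed 2-form $\kappa_0$ on $F$ with non-zero integral over every
component of $\Sigma$. Cover $S^1$ by two open arcs $I_j$, with a
partition of unity $\rho_j$. On $p^{-1}(I_j)\cong I_j\times\Sigma$ there
is a 1-form $\beta_j$ such that $\kappa_0|_N+d\beta_j$ is the pull-back
of an area form of $\Sigma$. Put
$\sigma=\kappa_0|_N+d\sum_j(\rho_j\circ p)\beta_j$. On each component of
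a fiber, $\sigma$ is a convex combination of area forms with the same
integral, and so is an area form.
\end{rem}

\begin{cor}[\cite{Mi1,Mi2}]\label{cor:main}
The Milnor open book of $S^5$ given by a simple elliptic or cusp
hypersurface singularity in $\C^3$ carries a leafwise symplectic
foliation of Lawson type.
\end{cor}

\noindent{\bf Proof} of Corollary \ref{cor:main}.
The hypotheses are verified as in \cite{Mi2}, from known facts on
singularities. A Milnor open book is convex symplectic (see
\cite[\S1.2]{Mi2}). For these singularities the link is a torus bundle
over the circle \cite{N}, and its canonical contact structure has a Reeb
vector field tangent to the tori (\cite{Mi1} in the simple elliptic
case, \cite{Ka} in the cusp case). The Milnor fiber is simply connected
\cite{M}. Hence $H^3(F,N;\R)\cong H_1(F;\R)=0$, and
$H^2(F;\R)\to H^2(N;\R)$ is onto. \hfill$\square$

\bigskip
\noindent{\bf Proof} of Theorem \ref{thm:main}.

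\medskip
\noindent\underline{Step 1}. {\it Making the fibers symplectic.}
With $\alpha_0$ as in Definition \ref{df:convex}, write
$\alpha=f\alpha_0$. After multiplying $\alpha$ by a constant on each
component of $N$, we have $f>1$. Attach to $F$ the part
$\{1\le t\le f\}$ of the symplectization, and extend $\varphi$ by the
identity. The open book is unchanged, and now $\omega|_N=d\alpha$. Each
fiber is a surface tangent to the kernel of $d\alpha$ by (2), so
$\omega$ vanishes on it.

By (3) there is a closed 2-form $\kappa$ on $F$ with
$\kappa|_N=\sigma-d\beta$ for some 1-form $\beta$ on $N$. Extending
$\beta$ over $F$ and adding $d\beta$ to $\kappa$, we get
$\kappa|_N=\sigma$. Let $\chi(\theta)$ be a smooth function equal to $0$
near $0$ and to $1$ near $2\pi$. Since $\varphi^*\omega=\omega$, the
2-form
$$
\mu=\omega+\e\bigl((1-\chi(\theta))\,\kappa
+\chi(\theta)\,\varphi^*\kappa\bigr)
$$
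is well defined on $F_\varphi$. It is closed on each page. By
compactness we can fix $\e>0$ so small that it is symplectic on each
page. Near the boundary it is $\omega+\e\kappa$, which restricts to the
area form $\e\sigma$ on every $\Sigma_x$.

\medskip
\noindent\underline{Step 2}. {\it Collapsing.}
Take the collar in Section \ref{sec:ob} so thin that $\omega+\e\kappa$
is an area form on all the surfaces $\Sigma_x\times\{s\}$ in it, and let
$\F$ be the foliation of Section \ref{sec:fol}. On $\{r>2\}$ we have
$$
\mu=q^*(\omega+\e\kappa).
$$
The right hand side is a smooth closed form on the whole of
$N\times\C$, so it extends $\mu$ to a leafwise closed 2-form on $M$.
This form has the following properties.
\begin{itemize}
\item[(a)] Outside $V$, $\mu^2$ is a leafwise volume form, because
there the leaves are the pages.
\item[(b)] On $V$, $\mu^2=0$, because $q$ maps $V$ into the
3-manifold $N$.
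\item[(c)] On each fiber $\Sigma_x\times\{w\}$ of $\pi$, $\mu$ is an
area form, because $q$ maps this fiber diffeomorphically onto
$\Sigma_x\times\{s(|w|)\}$.
\end{itemize}

\noindent\underline{Step 3}. {\it Adding an area form.}
The Hodge dual $*\gamma$ for the flat metric of $S^1\times\C$ is an area
form on the leaves of $\Rb$. Put $\eta=\pi^*(*\gamma)$, so that
$\eta^2=0$. At any point of $N\times\C$, take a basis $e_1,\dots,e_4$ of
$T\F$ with $e_1,e_2$ tangent to the fiber of $\pi$. Then by (c)
$$
(\mu\wedge\eta)(e_1,e_2,e_3,e_4)
=\mu(e_1,e_2)\cdot(*\gamma)(\pi_*e_3,\pi_*e_4)\neq0 ,
$$
that is, $\mu\wedge\eta$ is a leafwise volume form on $N\times\C$. For
each component $N_i$ of $N$ the set $N_i\times\{r>2\}$ is connected. So,
changing the sign of $\eta$ on $N_i\times\C$ if necessary, we may assume
that $\mu\wedge\eta$ and $\mu^2$ give the leaves the same orientation on
$\{r>2\}$.

Let $h(r)\ge0$ be any smooth function equal to $1$ for $r\le2$ and to
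$0$ for $r\ge3$. Extend $h\eta$ by zero over $M$ and put
$$
\Omega=\mu+h\eta .
$$
On $N_i\times\C$ the form $d(h\eta)$ is the pull-back of a 3-form, and a
3-form vanishes on the 2-dimensional leaves of $\Rb$. Hence $\Omega$ is
leafwise closed. Finally,
$$
\Omega^2=\mu^2+2h\,\mu\wedge\eta .
$$
On $V$ this is the leafwise volume form $2\mu\wedge\eta$, by (b).
Outside $V$ the first term is a leafwise volume form by (a), and on the
leaves the second is a non-negative multiple of it. Therefore $\Omega$
is leafwise symplectic. \hfill$\square$

\begin{rem}
The proof also covers the two variants indicated in
\cite[Remarks 3.2 and 3.4]{Mi2}.

1) The fibration may be replaced by the Riemannian foliation of a closed
1-form $\nu$ on $N$, provided that $\nu$ vanishes on the Reeb vector
field and $\nu\wedge\sigma$ is nowhere zero. As $\gamma$ and $*\gamma$
are invariant under translations in $x$, substituting $\nu$ for $dx$
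defines $\F$ and $\eta$. Locally $\nu=dx$, and the verifications are the
same.

2) Let $\dim F=2m$. In place of (1) and (2), assume that $N$ fibers over
the circle and that $d\alpha+\e\sigma$ is symplectic on the fibers for
all small $\e>0$, where $\alpha$ is a contact form for $\xi_N$ and
$\sigma$ is a closed 2-form satisfying (3). Then the same $\Omega$ is
leafwise symplectic, since $\mu^m=0$ on $V$ and
$$
\Omega^m=\mu^m+m\,h\,\mu^{m-1}\wedge\eta .
$$
The conditions of \cite[Remark 3.4]{Mi2} imply our assumption, because
they give
$dx\wedge(d\alpha+\e\sigma)^{m-1}=\e^{m-1}dx\wedge\sigma^{m-1}$.
\end{rem}

\section{Another application: cylindrical ends}\label{sec:other}

Cylindrical ends played no role above. In \cite{Mi2}, however, they also
serve to construct closed symplectic and $b$-symplectic 4-manifolds, so
we note that the same formula produces them. We keep $F$, $\kappa$,
$\e$ and the collar from Steps 1 and 2, and attach an infinite end to
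the page by putting
$$
\widehat F=(N\times\R)\cup\Int F,\qquad
(n,r)\sim(n,s(r))\quad\text{for } r>2 .
$$

\begin{prop}[cf.\ \cite{Mi2}]
There is a symplectic form on $\widehat F$ which equals
$\omega+\e\kappa$ outside $N\times(-\infty,3]$ and equals
$\e\sigma\pm dr\wedge dx$ for $r\ll0$. Here $x=p(n)$, and the sign
depends only on the component of $N$.
\end{prop}

\noindent{\bf Proof}.
Apply Steps 2 and 3 to the single leaf $\widehat F$, with
$q(n,r)=(n,s(r))$, $\pi(n,r)=(p(n),r)$ and $\eta=\pm dr\wedge dx$. We
obtain a symplectic form which is already cylindrical on $\{r\le2\}$,
where it equals $d\alpha+\e\sigma+\eta$.

It remains to remove $d\alpha$. Since $d\alpha\wedge dx=0$, the forms
$k\,d\alpha+\e\sigma+\eta$ with $0\le k\le1$ all have the non-zero
square $2\e\sigma\wedge\eta$. Let $K(r)\in[0,1]$ equal $1$ near $r=2$
and $0$ for $r\ll0$. If $|K'|$ is small enough, then by compactness of
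$N\times[0,1]$ the closed form
$$
d(K\alpha)+\e\sigma+\eta
=(K\,d\alpha+\e\sigma+\eta)+K'\,dr\wedge\alpha
$$
is non-degenerate. We use it on $\{r\le2\}$. \hfill$\square$

\end{document}
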